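\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of the Baik--Rains limit for stationary $q$-TASEP}
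\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Imamura and Sasamoto showed that a tagged particle of the stationary $q$-TASEP
has Baik--Rains fluctuations near the characteristic line. We give a short proof
of this theorem, for all values of the parameters, starting from the generator.
Although the $q$-moments diverge, they can be summed at each order in the density
parameter. The result is an $N\times N$ determinant in which the stationary
parameters can be substituted directly. Row operations and a positivity argument
then replace its Fermi factor by a sharp cutoff, and the long time limit reduces
to two single contour integrals.

\section{Introduction}

Interfaces in the one-dimensional Kardar--Parisi--Zhang (KPZ) class fluctuate on
the scale $t^{1/3}$, with a limit law that depends on the initial profile. The law
for a stationary profile was found by Baik and Rains \cite{BR}. It has since been
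derived for TASEP \cite{FS}, the KPZ equation \cite{IS13,BCFV}, ASEP \cite{Agg}
and, by Imamura and Sasamoto \cite{IS}, for $q$-TASEP. The last of these results
is the subject of this paper.

Fix $0<q<1$, and write $\N=\{0,1,\dots\}$ and $(z;q)_m=\prod_{0\le j<m}(1-q^jz)$.
In $q$-TASEP \cite{BC14} the particles on $\Z$ are labelled from right to left, and
the $n$th one jumps one step to the right at rate $a_n(1-q^{X_{n-1}-X_n-1})$. Let
$q{\rm Po}(p)$ be the law on $\N$ with weights $(p;q)_\infty\,p^y/(q;q)_y$. We use
two versions of the process.
\begin{itemize}
\item The \emph{stationary} process $(X^{(0)}_n)_{n\in\Z}$ with parameter
$\alpha\in(0,1)$ has all $a_n=1$. It starts with $X_1^{(0)}(0)=0$ and with
independent $q{\rm Po}(\alpha)$ gaps.
\item The \emph{$N$-particle} process $(X_n)_{1\le n\le N}$ has $X_0=+\infty$ and
rates $a_n>\alpha\ge0$. It starts from $X_n(0)=-n-Y_1-\dots-Y_n$, with independent
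$Y_n\sim q{\rm Po}(\alpha/a_n)$.
\end{itemize}

The obstacle for such random initial data is that the averages
$\langle q^{kX_N(t)}\rangle$ are infinite for large $k$ \cite{BCS}. The proof in
\cite{IS} therefore avoids moments. It constructs a two-sided $q$-Whittaker process
with a dynamics on Gelfand--Tsetlin patterns, and obtains a Fredholm determinant
from Ramanujan's bilateral sum and an elliptic Cauchy determinant. It then continues
this determinant analytically to $a_1=\alpha$, undoes the shift by $Y_1$, and
analyzes a kernel with a Fermi factor together with its resolvent. The later note
\cite{ISnote} replaces the two special function identities by Mellin--Barnes
integrals, but keeps the two-sided process and refers to \cite{IS} for the
asymptotics. In \cite{IMS20} the method of \cite{IS} is extended to higher spin
vertex models.

Our proof goes back to the moments. Put
\begin{equation}\label{fEG}
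f(z)=\frac{e^{tz}}{(\alpha/z;q)_\infty},\qquad
E(z)=\prod_{k=1}^N(qz/a_k;q)_\infty,\qquad G=fE .
\end{equation}
For a bounded sequence $\sigma$ on $\Z$ and a function $u(z)=\sum_{n\in\Z}u_nz^n$
holomorphic in $\alpha<|z|<\infty$, let
\[
\sigma[u](z)=\sum_{n\in\Z}\sigma(n)u_nz^n .
\]
Call the rates \emph{generic} if $a_i/a_j\notin q^{\Z}$ for $i\ne j$.

\begin{theorem}\label{thm:det}
Consider the $N$-particle process with generic rates. Let
$\zeta\in\C\setminus q^\Z$ and $\sigma_\zeta(n)=1/(1-\zeta q^n)$. Then
\begin{equation}\label{det}
\Big\langle\frac1{(\zeta q^{X_N(t)+N};q)_\infty}\Big\rangle
=\frac{\det\big(\sigma_\zeta[z^{j-1}G](a_i)\big)_{i,j=1}^N}
{\det\big(a_i^{j-1}G(a_i)\big)_{i,j=1}^N}.
\end{equation}
\end{theorem}

A change of basis turns this into the Fredholm determinant of
\cite[Theorem 1.1]{IS}; see Corollary~\ref{cor:fred}.

To state the limit theorem, fix $\theta>0$, put $c=q^\theta$ and $c_j=cq^j$, and let
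\[
\kappa=\sum_{j\ge0}\frac{q^j}{(1-c_j)^2},\qquad
\eta=\sum_{j\ge0}\frac{c_j^2}{(1-c_j)^2},\qquad
\gamma^3=\sum_{j\ge0}\frac{c_j^2}{(1-c_j)^3}.
\]
Let $K_s$ be the integral operator on $(s,\infty)$ with kernel
$\int_0^\infty\Ai(\xi+z)\Ai(\xi'+z)\,dz$, and let $F_2(s)=\det(1-K_s)>0$ be the GUE
Tracy--Widom distribution. Set $\cB_\omega=\cB^{(1)}_\omega+\cB^{(2)}_\omega$, where
\[
\cB^{(1)}_\omega(\xi)=e^{\omega^3/3-\omega\xi},\qquad
\cB^{(2)}_\omega(\xi)=-\int_0^\infty e^{\omega z}\Ai(\xi+z)\,dz .
\]
In the form used in \cite{IS13,IS}, the Baik--Rains distribution is
$F_\omega=\nu_\omega'$ with
\begin{equation}\label{nu}
\nu_\omega(s)=F_2(s)\Big(s-\omega^2
-\sum_{(i,j)\ne(1,1)}\int_s^\infty\cB^{(i)}_\omega\cB^{(j)}_{-\omega}
-\int_s^\infty\cB_{-\omega}\,(1-K_s)^{-1}K_s\cB_\omega\Big).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2 and Section 5.3]{IS}}]\label{thm:main}
Let $0<q<1$, $\theta>0$ and $\omega\in\R$. For the stationary process with
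$\alpha=q^\theta\big(1+\omega/(\gamma N^{1/3})\big)$ and every $s\in\R$,
\[
\lim_{N\to\infty}\Prob\big(X^{(0)}_N(\kappa N)>(\eta-1)N-\gamma N^{1/3}s\big)
=F_\omega(s),
\]
and $F_\omega$ is a distribution function.
\end{theorem}

The passage from Theorem~\ref{thm:det} to Theorem~\ref{thm:main} has three steps.
First, the numerator of \eqref{det} is regular at $a_1=\alpha$. Once normalized, its
value there is an integrated distribution function of $X_N^{(0)}(t)$ up to a bounded
error, so there is nothing to continue or to invert. Second, adding rows at the points
$q^{-j}a_k$ removes the factor $E$ and produces a sum with nonnegative weights. In this
sum the Fermi factor $\sigma_\zeta$ can be compared with an indicator function. As a
result no kernel has to be estimated on the far side of the edge. Third, the determinant
with the indicator depends on just two contour integrals, and convexity takes us from
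its limit to the limit law. Besides linear algebra and complex analysis, we use only the
$q$-binomial theorem and basic facts on Fredholm determinants and the Airy function.

Section~\ref{sec:model} reduces the stationary process to $N$ particles.
Section~\ref{sec:det} proves Theorem~\ref{thm:det}, and Section~\ref{sec:stat} proves
Theorem~\ref{thm:main}. The two appendices contain elementary lemmas on $q$-products and
on Fredholm determinants.

\medskip\noindent
{\bf Remark.} Several ingredients are adapted from earlier work, although we prove each
in the form needed. The moment equations, and their solution for small $\alpha$, are due
to Borodin, Corwin and Sasamoto \cite{BCS}. The commutator by which we solve them is
\cite[Lemma 6.1]{BC15}. Lemma~\ref{lem:power} is a special case of an identity for
Noumi's difference operators \cite{NS,BCGS}. Other ways around divergent moments, by
analytic continuation in a parameter, appear in \cite{BCFV,Agg}. Imamura, Mucciconi and
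Sasamoto \cite[Section 3]{IMS24} discovered, for the $q$-Whittaker measure, that the
poles $q^{-j}a_k$ can be added without changing the Fredholm determinant;
Lemma~\ref{lem:rows} is a finite version of their observation. The comparison of a
multiplicative functional of a Schur measure with its extreme particle follows Borodin
\cite{B18}. The Hankel matrices in Lemma~\ref{lem:hankel} are modelled on \cite{GC,BO}.
Our phase function and contours are close to those for step initial data in
\cite{FV,Bar}. Integrated distribution functions are a familiar tool for stationary
models \cite{FS,BCFV,ISOY}. What we add is the derivation of \eqref{det} order by order
in $\alpha$, the comparison at the stationary point (Proposition~\ref{prop:comp}), and
the short proof that these two make possible.

\section{Stationary $q$-TASEP and the $N$-particle system}\label{sec:model}

In the $N$-particle process put $h_n=X_n+n$. Then $h_n$ increases by one at rate
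$a_n(1-q^{h_{n-1}-h_n})$, and $h_n(0)=-Y_1-\dots-Y_n$. Define
\[
H=h_N(t)+Y_1 .
\]
By translation invariance $H$ is independent of $Y_1$ and has the law of $h_N(t)$ given
$Y_1=0$. This law makes sense also for $a_1=\alpha$. It is continuous in the rates in
total variation, since each probability $\Prob(H=n)$ is continuous. Moreover $H$ is at
most the number of jumps of the first particle, which is Poisson with mean $a_1t$. Thus
$H_+=\max(H,0)$ is uniformly integrable when the rates stay bounded.

The following form of Burke's theorem is standard \cite{Burke,FF}.

\begin{lemma}\label{lem:burke}
For $a_1=\alpha$ and $a_2=\dots=a_N=1$, the variable $H$ has the law of
$X_N^{(0)}(t)+N-1$.
\end{lemma}

\begin{proof}
Construct the stationary process from independent rate one clocks, one for each particle,
a ring being accepted with probability $1-q^{\rm gap}$. Replace particle $-L$ by an
independent Poisson walker of rate $\alpha$. The gap behind it is a birth and death chain
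with rates $\alpha$ and $1-q^y$, started from its reversible law $q{\rm Po}(\alpha)$. Time
reversal exchanges births and deaths, so particle $-L+1$ is again a Poisson walker of rate
$\alpha$. By induction so is particle $1$, and its path is independent of the clocks and
initial gaps behind it. The replacement affects particle $1$ before time $t$ only if the
clocks of $-L+1,\dots,1$ ring in this order before $t$. This has probability at most
$t^{L+1}/(L+1)!$. Let $L\to\infty$.
\end{proof}

\section{Determinant formula for the $q$-Laplace transform}\label{sec:det}

\subsection{$q$-moments}

Assume that the rates $a=(a_1,\dots,a_N)$ are generic. On functions of
$x=(x_1,\dots,x_N)$ let $T_i$ replace $x_i$ by $qx_i$, and put
\[
D_n=\sum_{i=1}^n\ell_{n,i}(x)T_i,\qquad
\ell_{n,i}(x)=\prod_{j\le n,\ j\ne i}\frac{x_j}{x_j-x_i},\qquad D_0=0,\qquad
\Pi(x)=\prod_{i=1}^Nf(x_i).
\]

\begin{lemma}\label{lem:mom}
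If $\alpha<q^k\min_ia_i$, then $\langle q^{kh_N(t)}\rangle=(D_N^k\Pi)(a)/\Pi(a)$.
\end{lemma}

\begin{proof}
For $\bk\in\N^N$ with $|\bk|=k_1+\dots+k_N=k$ let
\[
M(\bk)=\Big\langle\prod_nq^{k_nh_n(t)}\Big\rangle,\qquad
\widetilde M(\bk)=\frac{(D_1^{k_1}\cdots D_N^{k_N}\Pi)(a)}{\Pi(a)} .
\]
We show that $M=\widetilde M$. The observable in $M$ is bounded by its initial value,
which is integrable by our assumption on $\alpha$. Applying the generator gives the finite
linear system
\begin{equation}\label{ode}
\partial_tM(\bk)=\sum_{n:\,k_n>0}a_n(q^{k_n}-1)\big(M(\bk)-M(\bk-e_n+e_{n-1})\big),
\end{equation}
where $e_n$ are the unit vectors and the last term is absent for $n=1$.

At $t=0$ we use the partial fraction expansion
$\sum_{i\le n}\ell_{n,i}(x)/(1-v/x_i)=\prod_{i\le n}1/(1-v/x_i)$. It shows that $D_n$
sends $\prod_{i\le n}1/(qv/x_i;q)_\infty$ to $\prod_{i\le n}1/(v/x_i;q)_\infty$. Hence, by
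\eqref{qbin},
\[
\widetilde M(\bk)\big|_{t=0}
=\prod_i\frac{(\alpha/a_i;q)_\infty}{(\alpha q^{-k_i-\dots-k_N}/a_i;q)_\infty}
=\prod_i\big\langle q^{-(k_i+\dots+k_N)Y_i}\big\rangle=M(\bk)\big|_{t=0}.
\]

It remains to check \eqref{ode} for $\widetilde M$. Let $\Sigma=x_1+\dots+x_N$ and
$D_n'=\sum_{i\le n}x_i\ell_{n,i}T_i$. Then
\[
[D_n,\Sigma]=(q-1)D_n',\qquad D_n'=x_n(D_n-D_{n-1}),\qquad D_nD_n'=qD_n'D_n .
\]
The first two relations are read off from the coefficient of $T_i$. For the third, write
\[
D_nD_n'-qD_n'D_n=\sum_{i\ne j}(x_j-qx_i)\,\ell_{n,i}\,(T_i\ell_{n,j})\,T_iT_j .
\]
The $(i,j)$ coefficient is $qx_ix_j/(x_i-x_j)$ times an expression symmetric in $i$ and
$j$, so the sum vanishes. The three relations give
\[
[D_n^l,\Sigma]=(q^l-1)\,x_n(D_n-D_{n-1})D_n^{l-1}\qquad(l\ge1).
\]
Since $\partial_t\Pi=\Sigma\Pi$, we have
$\partial_t\widetilde M(\bk)=([D_1^{k_1}\cdots D_N^{k_N},\Sigma]\Pi)(a)/\Pi(a)$. Expand the
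commutator by the Leibniz rule. As $x_n$ commutes with $D_1,\dots,D_{n-1}$, the result is
\eqref{ode}.
\end{proof}

Let $\mu(x)=\prod_{i<j}(x_j-x_i)\prod_iE(x_i)$, and write
$q^{\bn}a=(q^{n_1}a_1,\dots,q^{n_N}a_N)$ for $\bn\in\N^N$.

\begin{lemma}\label{lem:power}
For every function $F$ defined at the points $q^\bn a$ with $|\bn|=k$,
\[
\mu(a)\,(D_N^kF)(a)=(q;q)_k\sum_{|\bn|=k}(\mu F)(q^{\bn}a).
\]
\end{lemma}

\begin{proof}
By induction it is enough to show, for $k\ge1$, that
\[
\sum_{|\bn|=k-1}(\mu\,D_NF)(q^\bn a)=(1-q^k)\sum_{|\bn|=k}(\mu F)(q^\bn a).
\]
Fix $x=q^\bn a$ with $|\bn|=k$. On the left, $F(x)$ arises from the points obtained from
$x$ by replacing one $x_i\neq a_i$ with $x_i/q$. The product of $\ell_{N,i}$ with the
Vandermonde determinant does not depend on $x_i$. Also $E(z/q)=P(z)E(z)$, where
$P(z)=\prod_j(1-z/a_j)$ vanishes at $a_i$. So the coefficient of $F(x)$ on the left is
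\[
\mu(x)\sum_{i=1}^N\ell_{N,i}(x)P(x_i).
\]
The polynomial $P(z)-q^k\prod_j(1-z/x_j)$ has degree less than $N$, because
$\prod x_j=q^k\prod a_j$. By Lagrange interpolation at the $x_i$, the last sum is the value
of this polynomial at $0$, namely $1-q^k$.
\end{proof}

\subsection{Expansion in $\alpha$}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\cD(x)=\mu(x)\Pi(x)=\det(x_i^{j-1}G(x_i))$. The two lemmas give
\begin{equation}\label{momdet}
\cD(a)\,\frac{\langle q^{kh_N(t)}\rangle}{(q;q)_k}=\sum_{|\bn|=k}\cD(q^\bn a)
\qquad\text{for }0\le\alpha<q^k\min_ia_i .
\end{equation}
By \eqref{qbin}, $G=\sum_{y\ge0}\alpha^yG_y$ with $G_y(z)=z^{-y}e^{tz}E(z)/(q;q)_y$.
Multiply \eqref{det} by $\cD(a)$, which cancels the normalizing constants in the laws of
the $Y_i$. The two sides become
\[
\mu(a)e^{t\sum a_i}\sum_{y\in\N^N}\prod_i\frac{(\alpha/a_i)^{y_i}}{(q;q)_{y_i}}
\Big\langle\frac1{(\zeta q^{h_N(t)};q)_\infty}\,\Big|\,Y=y\Big\rangle
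\quad\text{and}\quad
\sum_{y\in\N^N}\alpha^{|y|}\det\big(\sigma_\zeta[z^{j-1}G_{y_i}](a_i)\big).
\]
Both are power series in $\alpha$. They converge for $\alpha<\min a_i$, since
$1/(\zeta q^n;q)_\infty$ and $\sigma_\zeta(n)$ are bounded in $n\in\Z$. Let $L_m(\zeta)$ and
$R_m(\zeta)$ be their coefficients of $\alpha^m$.

When $|y|=m$ we have $h_N(t)\ge-m$, and $G_{y_i}$ contains no power of $z$ below $z^{-m}$.
Hence $L_m$ and $R_m$ are holomorphic on the connected set $\C\setminus\{q^n:n\le m\}$,
which contains the disc $|\zeta|<q^m$. In this disc expand $L_m$ by \eqref{qbin}, and expand
$R_m$ by $\sigma_\zeta[u](z)=\sum_{n\ge0}\zeta^nu(q^nz)$. The coefficients of $\zeta^k$ so
obtained are the coefficients of $\alpha^m$ on the two sides of \eqref{momdet}, so they
agree. Therefore $L_m=R_m$ for all $m$.
\end{proof}

\subsection{Fredholm determinant}

This subsection is not needed for Theorem~\ref{thm:main}. Let one of
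$\alpha_1,\dots,\alpha_N$ equal $\alpha$ and let the others be $0$. For $0\le l<N$ put
\begin{align*}
U_l(z)&=(a_{l+1}-\alpha_{l+1})\,G(z)\prod_{j\le l}(z-a_j)\prod_{j>l+1}(z-\alpha_j),\\
\Lambda_l(u)&=\oint\frac{dv}{2\pi i}\,
\frac{u(v)}{G(v)\prod_{j\le l+1}(v-a_j)\prod_{j>l}(v-\alpha_j)},
\end{align*}
where the contour surrounds the $a_j$ and no other singularity. The rates may now
coincide. We only need this contour to exist, that is, $a_i\ne q^{-k}a_j$ for $k\ge1$. Let
$\phi_l(n)=\Lambda_l(v^{-n})$, and let $\psi_l(n)$ be the coefficient of $z^{-n}$ in $U_l$.
These are the functions of \cite{IS}, normalized as in Section 5.2 there, without a
conjugating factor that does not affect determinants.

\begin{corollary}[{\cite[Theorem 1.1]{IS}}]\label{cor:fred}
For $\zeta\notin q^\Z\cup\{0\}$, the left side of \eqref{det} equals
$\det(1-\mathcal K)_{\ell^2(\Z)}$, where
$\mathcal K(n,m)=(1-q^n/\zeta)^{-1}\sum_{l=0}^{N-1}\phi_l(m)\psi_l(n)$.
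\end{corollary}

\begin{proof}
We have $\sum_n\phi_l(n)\psi_k(n)=\Lambda_l(U_k)=\delta_{lk}$. Indeed, the integrand is
rational and $O(v^{-2})$. It has no pole inside the contour if $k>l$, no pole outside if
$k<l$, and residue $1$ at $a_{l+1}$ if $k=l$. Since $\mathcal K$ has rank at most $N$ and
$1-(1-q^n/\zeta)^{-1}=\sigma_\zeta(-n)$, we get
\[
\det(1-\mathcal K)=\det\big(\Lambda_l(\sigma_\zeta[U_k])\big)\big/\det\big(\Lambda_l(U_k)\big).
\]
For generic rates, the $\Lambda_l$ are combinations of the evaluations at the $a_i$, and
the $U_k$ are combinations of the $z^{j-1}G$. So this ratio is the one in \eqref{det}.
Other rates follow by continuity.
\end{proof}

\section{The stationary process}\label{sec:stat}

From now on $t>0$ and $0<\alpha<1$. We study the integrated distribution function
\[
U(r)=\langle(H-r)_+\rangle ,
\]
which is $1$-Lipschitz in $r$. Until Proposition~\ref{prop:comp} the rates are generic,
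with $a_1=\alpha<a_2,\dots,a_N$, and $r$ is an integer. We use the two sequences
\[
\varphi_r(n)=\frac1{1+q^{n-r}},\qquad \iota_r(n)=1_{n\ge r}.
\]
The first is $\sigma_\zeta$ for $\zeta=-q^{-r}$.

\subsection{The limit $a_1\downarrow\alpha$}

Let $\sigma$ be $\varphi_r$ or $\iota_r$, so that $\sigma(n)=O(q^{|n|})$ as $n\to-\infty$. By
Cauchy's estimates, the series $\sigma[u](x)$ then converges absolutely for all
$x>q\alpha$, in particular at $x=\alpha$. It is jointly continuous in $x$ and $u$, for
locally uniform convergence of $u$ in $|z|>\alpha$.

Let $b=\{b_1,\dots,b_M\}\subset[\alpha,\infty)$ contain $\alpha$, and let $u$ be $f$ times an
entire function with no zero on $b$. Define
\[
J(\sigma;u,b)=\frac{\det\big(\sigma[z^{j-1}u](b_i)\big)_{i,j=1}^M}
{\det\big(b_i^{j-1}u^*(b_i)\big)_{i,j=1}^M},\qquad
u^*(x)=\begin{cases}u(x),&x>\alpha,\\ \lim_{z\to\alpha}(1-\alpha/z)u(z),&x=\alpha.\end{cases}
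\]

\begin{lemma}\label{lem:stat}
$|U(r)-J(\varphi_r;G,a)|\le C$, where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:det} with $\zeta=-q^{-r}$ and $a_1$ slightly larger than $\alpha$,
and divide by $1-\alpha/a_1$. As $a_1\downarrow\alpha$, the right side tends to
$J(\varphi_r;G,a)$. Since $h_N(t)=H-Y_1$, the left side is
\[
\Big\langle\sum_{y\ge0}\frac{(q\alpha/a_1;q)_\infty\,(\alpha/a_1)^y}
{(q;q)_y\,(-q^{H-r-y};q)_\infty}\Big\rangle .
\]
Put $S(n)=\sum_{y\ge0}(q^{y+1};q)_\infty/(-q^{n-y};q)_\infty$. Because
$n_+=\sum_{y\ge0}1_{n-y>0}$,
\[
|S(n)-n_+|\le\sum_{y\ge0}\big(1-(q^{y+1};q)_\infty\big)
+\sum_{j\in\Z}\Big|\frac1{(-q^j;q)_\infty}-1_{j>0}\Big|=:C<\infty .
\]
For each value of $H$, the sum inside the average tends to $S(H-r)$ and is at most
$S(H-r)/(q;q)_\infty$. By the continuity and uniform integrability noted in
Section~\ref{sec:model}, $J(\varphi_r;G,a)=\langle S(H-r)\rangle$.
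\end{proof}

\subsection{From the Fermi factor to a sharp cutoff}

Let $b^{(m)}=\{q^{-j}a_k:0\le j\le m,\ 1\le k\le N\}$.

\begin{lemma}\label{lem:rows}
$J(\varphi_r;G,a)=\lim_{m\to\infty}J(\varphi_r;f,b^{(m)})$.
\end{lemma}

\begin{proof}
We claim that if $y\notin b$ and $qy\in b$, then
\begin{equation}\label{onerow}
J(\varphi_r;u,b\cup\{y\})=J\big(\varphi_r;(1-z/y)u,b\big).
\end{equation}
The definition of $\varphi_r$ gives $\varphi_r[v](y)+q^{-r}\varphi_r[v](qy)=v(y)$ for every
$v$. So in the numerator on the left, adding $q^{-r}$ times the row of $qy$ to the row of
$y$ turns the latter into $(y^{j-1}u(y))_{j\le M+1}$. This is also the row of $y$ in the
denominator. In both determinants subtract $y^{-1}$ times column $j+1$ from column $j$, for
$j=1,\dots,M$ in turn. This replaces $u$ by $(1-z/y)u$ in the first $M$ columns, and the row
of $y$ becomes $(0,\dots,0,y^Mu(y))$. Expanding along that row proves \eqref{onerow}.

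Now use \eqref{onerow} to remove the points of $b^{(m)}\setminus a$ in decreasing order. We
get $J(\varphi_r;f,b^{(m)})=J(\varphi_r;fE_m,a)$ with $E_m(z)=\prod_k(qz/a_k;q)_m$. Finally
$E_m\to E$ locally uniformly.
\end{proof}

With $E$ removed, the determinant is a sum of nonnegative terms.

\begin{lemma}\label{lem:sandwich}
Write $J(\sigma)=J(\sigma;f,b)$. For every $k\in\N$,
\[
\frac{J(\iota_{r+k})}{(-q^k;q)_\infty}\le J(\varphi_r)\le J(\iota_{r-k})+2q^kJ(\varphi_{r-k}).
\]
\end{lemma}

\begin{proof}
Order $b$ increasingly and write $f(z)=\sum_nf_nz^n$. By the Cauchy--Binet formula,
\[
J(\sigma)=\sum_{n_1<\dots<n_M}
\frac{\det(b_i^{n_j})\,\det(f_{n_i-j+1})}{\det(b_i^{j-1})\prod_if^*(b_i)}\ \prod_i\sigma(n_i).
\]
The weights are nonnegative, because generalized Vandermonde determinants are positive,
$f^*(b_i)>0$, and $\det(f_{n_i-j+1})\ge0$ by Lemma~\ref{lem:tp}. (They are the weights of a
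two-sided Schur measure \cite{B11}, here with infinite total mass.) So it suffices to
compare the products $\prod_i\sigma(n_i)$.

If $n_1\ge r+k$, then $n_i\ge r+k+i-1$, and hence
$\prod_i\varphi_r(n_i)\ge1/(-q^k;q)_\infty$. This gives the lower bound. If $n_1\ge r-k$,
then $\prod_i\varphi_r(n_i)\le1=\prod_i\iota_{r-k}(n_i)$. If $n_1<r-k$, then
$\varphi_r(n_1)\le2q^k\varphi_{r-k}(n_1)$, while $\varphi_r\le\varphi_{r-k}$ for the other
factors. These two cases give the upper bound.
\end{proof}

\subsection{Formula for the sharp cutoff}

Write $(u,v)=\int_0^\infty uv$, and let $\one$ be the constant function $1$. Let $\sA,\sB$ be
symmetric kernels on $[0,\infty)$ such that, for some $C,\epsilon>0$,
\begin{equation}\label{decay}
|\sA(x,y)|,\ |\sB(x,y)|\le Ce^{-\epsilon(x+y)} .
\end{equation}
For a number $p$ we put $\beta=\one-\sB\one$ and
\begin{equation}\label{cV}
\cV(p,\sA,\sB)=\big(p+(\one,\sB\one)\big)\det(1-\sA\sB)
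+\partial_\lambda\det\big(1-\sA\sB+\lambda\,(\sA\beta)\otimes\beta\big).
\end{equation}
The determinants are Fredholm series. The second is affine in $\lambda$, since the
perturbation has rank one. A matrix indexed by $\N$ is regarded as the kernel
$\sA(\lfloor x\rfloor,\lfloor y\rfloor)$.

For a set $b$ as above, let
\begin{equation}\label{Psib}
\Psi(z)=\text{const}\cdot(z-1)f(\alpha z)\prod_{y\in b\setminus\{\alpha\}}(1-\alpha z/y),
\qquad\Psi(1)=1 .
\end{equation}
This function is holomorphic in $|z|>q$, where its zeros are real and larger than $1$. Take
$d>1$ below all these zeros, and orient the wedge $\Gamma=\{d+|y|+iy:y\in\R\}$ upwards.
Define
\begin{equation}\label{AB}
A(n)=\int_\Gamma\frac{z^n}{\Psi(z)}\frac{dz}{2\pi iz},\qquad
B(n)=\oint_{|z|=1}\frac{\Psi(z)}{z^n}\frac{dz}{2\pi iz},
\end{equation}
and, with $\sA(i,l)=A(r-1-i-l)$ and $\sB(i,l)=B(r-1-i-l)$ for $i,l\in\N$,
\begin{equation}\label{VPsi}
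V_\Psi(r)=\cV\big(\Psi'(1)-r,\sA,\sB\big).
\end{equation}
Condition \eqref{decay} holds because $|z|\ge d$ on $\Gamma$, and because the circle can be
shrunk to radius $\sqrt q$.

\begin{lemma}\label{lem:hankel}
$J(\iota_r;f,b)=V_\Psi(r)$.
\end{lemma}

\begin{proof}
After the substitution $z\to\alpha z$ we may take $\alpha=1$. Let $x,y$ run over
$b\setminus\{1\}$. The ratio $J$ is unchanged when the functions $z^{j-1}f$ are replaced by
another basis of their span. We choose
\[
u_1(z)=\frac{\Psi(z)}{z-1},\qquad u_y(z)=\frac{\Psi(z)}{(z-y)\Psi'(y)},
\]
for which the matrix in the denominator is the identity. Put $\sX(x,i)=x^{r-1-i}$ and
$\sY(l,y)=-y^{-l-1}/\Psi'(y)$. Closing $\Gamma$ to the right, where $1/\Psi$ decays
exponentially, gives $\sA=\sY\sX$.

We have $\Psi(z)=\sum_nB(n)z^n$ and $\sum_nB(n)=1$. In $|z|>1$, the coefficient of $z^n$ in
$u_1$ is $\sum_{n'>n}B(n')$, which equals $\beta(i)$ for $n=r-1-i$. Expanding $1/(z-y)$ in
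$|z|<y$ shows that the coefficient of $z^{r-1-i}$ in $u_y$ is $(\sB\sY)(i,y)$. Also
$u_y(1)=\sum_l\sY(l,y)$. Since $\iota_r[u]$ is $u$ minus its terms in $z^{r-1-i}$, $i\ge0$,
we find
\[
\iota_r[u_y](x)=(1-\sX\sB\sY)(x,y),\qquad
\iota_r[u_1](x)=-(\sX\beta)(x),\qquad
\iota_r[u_y](1)=(\beta^{\mathsf T}\sY)(y).
\]
For the remaining entry, $(n-r)_+=n-r+(r-n)_+$ gives
\[
\iota_r[u_1](1)=\sum_n(n-r)_+B(n)=\Psi'(1)-r+(\one,\sB\one)=:p_1 .
\]
Therefore
\[
J(\iota_r;f,b)=\det\begin{pmatrix}p_1&\beta^{\mathsf T}\sY\\-\sX\beta&1-\sX\sB\sY\end{pmatrix}
=p_1\det(1-\sX\sB\sY)
+\partial_\lambda\det\big(1-\sX(\sB-\lambda\beta\beta^{\mathsf T})\sY\big).
\]
Now apply $\det(1-\mathsf Z\sY)=\det(1-\sY\mathsf Z)$ to both terms. All sums converge
absolutely, because $\sX$ and $\sY$ decay exponentially.
\end{proof}

We can now return to the stationary process, for which $H=X_N^{(0)}(t)+N-1$.

\begin{proposition}\label{prop:comp}
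Let $V=V_\Psi$ be defined by \eqref{AB} and \eqref{VPsi}, with $1<d<\min(1/q,1/\alpha)$ and
\begin{equation}\label{Psi}
\Psi(z)=\text{\rm const}\cdot z\,e^{\alpha tz}\,(\alpha z;q)_\infty^{N-1}\,
\frac{(qz;q)_\infty}{(q/z;q)_\infty},\qquad\Psi(1)=1 .
\end{equation}
There is a constant $C$, depending only on $q$, such that for the stationary process and
all $r\in\Z$, $k\in\N$,
\begin{equation}\label{comp}
U(r)\ge\frac{V(r+k)}{(-q^k;q)_\infty}-C,\qquad (1-2q^k)\,U(r)\le V(r-k)+C .
\end{equation}
\end{proposition}

\begin{proof}
Take generic $a_2,\dots,a_N$ close to $1$. For $b=b^{(m)}$ the function \eqref{Psib} is
\[
\text{const}\cdot z\,e^{\alpha tz}\,\frac{(qz;q)_m}{(q/z;q)_\infty}
\prod_{j=2}^N(\alpha z/a_j;q)_{m+1}.
\]
Let $m\to\infty$, and then let $a_2,\dots,a_N\to1$. In each limit this function converges
locally uniformly in $|z|>q$, and the final limit is \eqref{Psi}. By Lemma~\ref{lem:lower},
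its reciprocal is $O(e^{-\alpha t\re z})$ on $\Gamma$, uniformly in $m$ and the rates. So
$\Psi'(1)$, $A(n)$ and $B(n)$ converge, and \eqref{decay} holds uniformly. By
Lemma~\ref{lem:cont}, $V_\Psi(r)$ converges in both limits.

Apply Lemmas~\ref{lem:sandwich} and~\ref{lem:hankel} to $b^{(m)}$ and let $m\to\infty$. By
Lemmas~\ref{lem:rows} and~\ref{lem:stat}, $J(\varphi_r)$ and $J(\varphi_{r-k})$ become $U(r)$
and $U(r-k)$, up to errors bounded in terms of $q$. Since $U(r-k)\le U(r)+k$ and $kq^k$ is
bounded, we obtain \eqref{comp} for these rates. Finally let the rates tend to $1$. By
Section~\ref{sec:model}, $U(r)$ converges to its value for the stationary process.
\end{proof}

\subsection{Long time asymptotics}

Let $t=\kappa N$, $\tau=\gamma N^{1/3}$ and $\alpha=cw_0$, where $w_0=1+\omega/\tau$. Below,
$C$ and $\delta$ denote positive constants independent of $N$, and $A,B$ are the integrals
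\eqref{AB} for the function \eqref{Psi}.

\begin{lemma}\label{lem:airy}
We have $\Psi'(1)=\eta N-\tau\omega^2+O(1)$. Fix $x_0\le0$, and write an integer $n$ as
$n=\eta N-\tau x$. For all large $N$ and all $x\ge x_0$,
\[
\tau|A(n)|,\ \tau|B(n)|\le Ce^{-x}.
\]
If $N\to\infty$ and $x\to\xi$, then
\[
\tau A(n)\to e^{-\omega^3/3+\omega\xi}\Ai(\xi),\qquad
\tau B(n)\to e^{\omega^3/3-\omega\xi}\Ai(\xi).
\]
\end{lemma}

\begin{proof}
In the variable $w=w_0z$,
\begin{equation}\label{integrand}
\frac{\Psi(z)}{z^n}=e^{N(g(w)-g(w_0))}\Big(\frac w{w_0}\Big)^{\tau x}\frac{R(w)}{R(w_0)},
\end{equation}
where
\[
g(w)=\kappa c\,(w-1)-\eta\log w+\log\frac{(cw;q)_\infty}{(c;q)_\infty},\qquad
R(w)=\frac{w\,(qw/w_0;q)_\infty}{(cw;q)_\infty\,(qw_0/w;q)_\infty}.
\]
Put $d_j=c_j^2/(1-c_j)^2$. Combining the series for $\kappa$ and $\eta$ term by term gives
\begin{equation}\label{gprime}
wg'(w)=\sum_{j\ge0}\Big(\frac{c_jw-c_j^2}{(1-c_j)^2}-\frac{c_jw}{1-c_jw}\Big)
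=-\sum_{j\ge0}d_j\,\frac{(w-1)^2}{1-c_jw}.
\end{equation}
Hence $g(w)=-\gamma^3(w-1)^3/3+O(|w-1|^4)$ near $1$, and
\[
\Psi'(1)=\eta N+Nw_0g'(w_0)+O(1)=\eta N-\tau\omega^2+O(1).
\]
Moreover, if $\tau(w-1)\to u$ and $x\to\xi$, then \eqref{integrand} tends to
$e^{\omega^3/3-\omega\xi}e^{-u^3/3+u\xi}$. It remains to dominate the integrands on suitable
contours. Let $L=|\omega|+2$. By symmetry it is enough to consider $\im w\ge0$.

\emph{The integral $B$.} Use the circle $w=\varrho e^{i\phi}$ with $\varrho=1-L/\tau$. By
\eqref{gprime},
\[
\partial_\phi\re g=\sum_jd_j\,\frac{\im w\,\big(2\re w-2+c_j(1-\varrho^2)\big)}{|1-c_jw|^2}
\le-\frac{\delta\sin\phi}{\tau},
\]
because $2\re w-2+c_j(1-\varrho^2)\le-2(1-c)(1-\varrho)$. So
$N\re g\le C-\delta(\tau\phi)^2$ on the whole circle. There $R$ is bounded and
$|w/w_0|^{\tau x}\le Ce^{-x}$. In the variable $y=\tau\phi$, the integrand of $\tau B(n)$ is
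thus bounded by $Ce^{-x-\delta y^2}$. This gives the bound on $B$. The limit follows by
dominated convergence, since
$\int_{-L+i\R}e^{-u^3/3+u\xi}\,\frac{du}{2\pi i}=\Ai(\xi)$.

\emph{The integral $A$.} Move $\Gamma$ to the contour $w=1+u/\tau$, $u=\max(L,|y|)+iy$,
$y\in\R$. For large $N$ no zero of $\Psi$ is crossed, and by Lemma~\ref{lem:lower} the
integrand decays exponentially between the two contours. Apart from a segment on which $u$
is bounded, the new contour lies on the rays $w=1+\rho e^{\pm i\pi/4}$. On these rays
\eqref{gprime} gives
\[
\partial_\rho\re g=\sum_jd_j\,\frac{\rho^2\,(1-c_j+c_j\rho^2)}{\sqrt2\,|w(1-c_jw)|^2}
\ge\delta\min(\rho,1)^2,
\]
where the inequality uses only the term $j=0$. So
$N\re g\ge\delta|u|\min(|u|,\tau)^2-C$ on the whole contour. There we also have
$|1/R(w)|\le Ce^{C|u|}$, by Lemma~\ref{lem:lower} and $|(cw;q)_\infty|\le e^{|w|/(1-q)}$.
Next, $e\le|w/w_0|^\tau\le Ce^{|u|}$, so that $|w/w_0|^{-\tau x}\le Ce^{-x+|x_0u|}$. For
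large $N$ the integrand of $\tau A(n)$, in the variable $u$, is thus bounded by
$Ce^{-x-|u|}$. This gives the bound on $A$. The limit follows as before, since
$\int e^{u^3/3-u\xi}\,\frac{du}{2\pi i}=\Ai(\xi)$ along this contour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=r_N$ be integers with $r=\eta N-\tau s+O(1)$. By Lemma~\ref{lem:airy},
$(\Psi'(1)-r)/\tau\to s-\omega^2$. By the same lemma, the kernels $\tau\sA(\tau x,\tau y)$ and
$\tau\sB(\tau x,\tau y)$ satisfy \eqref{decay} uniformly in $N$ and converge pointwise to
\begin{equation}\label{AsBs}
\begin{aligned}
\sA_s(x,y)&=e^{-\omega^3/3+\omega(s+x+y)}\Ai(s+x+y),\\
\sB_s(x,y)&=e^{\omega^3/3-\omega(s+x+y)}\Ai(s+x+y).
\end{aligned}
\end{equation}
Lemmas~\ref{lem:cont} and~\ref{lem:ident} now give $V(r)/\tau\to\nu_\omega(s)$. Divide
\eqref{comp} by $\tau$, let $N\to\infty$ and then let $k\to\infty$. We obtain
$U(r)/\tau\to\nu_\omega(s)$.

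Put $\xi_N=(\eta N-1-H)/\tau$, so that the event in the theorem is $\{\xi_N<s\}$. Since $U$
is $1$-Lipschitz, we have shown that
\[
I_N(s):=\langle(s-\xi_N)_+\rangle\to\nu_\omega(s)\qquad\text{for every }s\in\R .
\]
For $\epsilon>0$,
\[
\frac{I_N(s)-I_N(s-\epsilon)}\epsilon\le\Prob(\xi_N<s)\le\frac{I_N(s+\epsilon)-I_N(s)}\epsilon .
\]
Let $N\to\infty$ and then $\epsilon\to0$. As $\nu_\omega$ is differentiable by
Lemma~\ref{lem:ident}, we get $\Prob(\xi_N<s)\to\nu_\omega'(s)=F_\omega(s)$.

In particular $F_\omega$ is nonnegative and nondecreasing. It tends to $0$ at $-\infty$
because $\nu_\omega\ge0$, and to $1$ at $+\infty$ because $\nu_\omega(s)/s\to1$.
\end{proof}

\appendix

\section{Elementary facts on $q$-products}

The case of the $q$-binomial theorem that we use is
\begin{equation}\label{qbin}
\sum_{n\ge0}\frac{z^n}{(q;q)_n}=\frac1{(z;q)_\infty},\qquad|z|<1 .
\end{equation}

\begin{lemma}\label{lem:lower}
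Let $0<d_0<1$. On the set $\{z:\re z\le d_0+|\im z|\}$, the modulus of $(z;q)_m$ is bounded
below by a positive constant, uniformly in $0\le m\le\infty$.
\end{lemma}

\begin{proof}
The set is stable under multiplication by $q$ and has positive distance from $1$, so each
factor $|1-q^jz|$ is bounded below. The factors with $|q^jz|\ge2$ are at least $1$. Those
with $|q^jz|\le1/2$ have product at least $(1/2;q)_\infty$. The number of the remaining
factors is bounded in terms of $q$.
\end{proof}

The next lemma is an instance of the easy half of Edrei's theorem \cite{Edrei}.

\begin{lemma}\label{lem:tp}
Let $f_n$ be the Laurent coefficients in $|z|>\alpha$ of the function $f$ in \eqref{fEG}.
All minors of the Toeplitz matrix $(f_{n-l})_{n,l\in\Z}$ are nonnegative.
\end{lemma}

\begin{proof}
For $v>0$, the Toeplitz matrices of $1+vz$ and $1/(1-v/z)$ are
$(v^{n-l}1_{n-l\in\{0,1\}})$ and $(v^{l-n}1_{l\ge n})$. Each of their minors is $0$ or a
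power of $v$. Nonnegativity of minors passes to products by the Cauchy--Binet formula, and
it passes to limits. Finally $f(z)=\lim_m(1+tz/m)^m/(\alpha/z;q)_m$, locally uniformly in
$|z|>\alpha$.
\end{proof}

\section{Two lemmas on the functional $\cV$}

\begin{lemma}\label{lem:cont}
For $\tau>0$,
\[
\tau^{-1}\cV(p,\sA,\sB)=\cV\big(p/\tau,\ \tau\sA(\tau\cdot,\tau\cdot),\ \tau\sB(\tau\cdot,\tau\cdot)\big).
\]
Moreover $\cV$ is continuous under convergence of $p$ and pointwise convergence of $\sA$ and
$\sB$, provided \eqref{decay} holds with fixed constants.
\end{lemma}

\begin{proof}
The first claim is a change of variables in \eqref{cV}, which divides both $(\one,\sB\one)$
and $\lambda$ by $\tau$. For the second, the derivative in $\lambda$ is the difference of the
values at $1$ and $0$. The kernels in these two determinants converge pointwise and are
bounded by $C'e^{-\epsilon x}$. By Hadamard's inequality, the $k$th integrand of each
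Fredholm series is at most $C'^{\,k}k^{k/2}e^{-\epsilon(x_1+\dots+x_k)}/k!$. So dominated
convergence applies.
\end{proof}

\begin{lemma}\label{lem:ident}
For the kernels \eqref{AsBs}, $\cV(s-\omega^2,\sA_s,\sB_s)=\nu_\omega(s)$. This function is
analytic in $s$, and $\nu_\omega(s)/s\to1$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
Drop the index $s$, and identify $[0,\infty)$ with $[s,\infty)$ by translation. Write
$\mathsf e=\cB_\omega^{(1)}=1/\cB^{(1)}_{-\omega}$, also for the operator of multiplication
by this function. From the definitions,
\begin{equation}\label{dict}
\sA\one=-\cB^{(1)}_{-\omega}\cB^{(2)}_\omega,\qquad
\sB\one=-\cB^{(1)}_\omega\cB^{(2)}_{-\omega},\qquad
\sA\sB=\mathsf e^{-1}K\mathsf e,\qquad\sB\sA=\mathsf eK\mathsf e^{-1}.
\end{equation}
Thus $\det(1-\sA\sB)=F_2(s)$, $\beta=\mathsf e\,\cB_{-\omega}$ and
$\one-\sA\one=\mathsf e^{-1}\cB_\omega$. The function
$\chi=\mathsf e\,(1-K)^{-1}K\cB_{-\omega}$ decays faster than any exponential and satisfies
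$\chi=\sB\sA(\beta+\chi)$. Hence $(1-\sA\sB)\sA(\beta+\chi)=\sA\beta$.

On $L^2(e^{2x}dx)$ the operators $\sA,\sB$ are Hilbert--Schmidt and $(\beta,\cdot)$ is a
bounded functional. So the formula for a rank one perturbation shows that the last term of
\eqref{cV} is $F_2(s)$ times
\[
(\beta,\sA(\beta+\chi))=(\sA\one,\beta+\chi)-(\one,\chi)
=(\one,\sA\one)-(\sA\one,\sB\one)-(\one-\sA\one,\chi).
\]
Therefore
\[
\cV=F_2(s)\big(s-\omega^2+(\one,\sB\one)+(\one,\sA\one)-(\sA\one,\sB\one)-(\one-\sA\one,\chi)\big).
\]
By \eqref{dict} and the symmetry of $K$, this is \eqref{nu} term by term.

The bound \eqref{decay} holds locally uniformly for complex $s$, so the series in \eqref{cV}
are entire in $s$. As $s\to+\infty$ the kernels tend to $0$ under a fixed bound
\eqref{decay}. Both determinants then tend to $1$ and $(\one,\sB\one)\to0$, so
$\nu_\omega(s)/s\to1$.
\end{proof}

\end{document}
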